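# Rational parametrizations of positive geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** A morphism from the simplex expresses the canonical form of a positive geometry as a single sum over the solutions of a polynomial system. We prove an existence theorem for such morphisms in every dimension. If a positive geometry has a normal crossing model with rational strata, then it admits a morphism from the simplex if and only if its interior is a semialgebraic cell. We also obtain such parametrizations for all $m=2$ amplituhedra and all polyhedral balls. The proof blows up a triangulation of the boundary, using a wondertope as a model.

## 1. Introduction

In the framework of Arkani-Hamed–Bai–Lam [ABL], a scattering amplitude is read off from a differential form attached to a semialgebraic set. We follow the conventions of Brauner–Eur–Pratt–Vlad [BEPV].

**Definition 1.1.** Let $X$ be a normal irreducible projective variety of dimension $d$, defined over $\mathbb R$. Let $X_{\ge0}\subset X(\mathbb R)$ be a semialgebraic set which is the closure of its interior $X_{>0}$, an oriented $d$-manifold. The *boundary components* are the pairs $(C,C_{\ge0})$, where $C$ is a divisorial component of the Zariski closure of $X_{\ge0}\setminus X_{>0}$. Here $C_{\ge0}$ is the closure of the interior of $C\cap(X_{\ge0}\setminus X_{>0})$ in $C(\mathbb R)$, with the induced orientation.

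An oriented point is a *positive geometry* with *canonical form* $\pm1$. For $d>0$, the pair $(X,X_{\ge0})$ is a positive geometry if its boundary components are, and if there is a unique nonzero rational $d$-form $\Omega(X,X_{\ge0})$ with simple poles along them, no other poles, and their canonical forms as residues.

The basic example is the simplex, with interior $\mathbb R^d_{>0}$ and canonical form
$$\Omega_d=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_d}{t_d}.$$
Let $U\subset X(\mathbb R)$ be an open semialgebraic set which is a $d$-manifold. A *rational parametrization* of $U$ is a real rational map $\Phi:\mathbb P^d\dashrightarrow X$ that is defined on $\mathbb R^d_{>0}$ and maps it diffeomorphically onto $U$. It need not be birational. For $U=X_{>0}$, this is a *morphism from the simplex* in the sense of [ABL].

Pushing forward $\Omega_d$ along such a morphism is one of the main methods proposed in [ABL, §7.3] for computing canonical forms. The standard examples come from Newton polytopes and from total positivity. To use the method beyond them, one needs to answer the following.

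**Question 1.2.** Which positive geometries admit a morphism from the simplex?

The interior must be a *cell*, meaning semialgebraically homeomorphic to $\mathbb R^d$. We show that this is the only obstruction when the boundary can be resolved with rational strata.

A real variety $Y$ is *retract rational* if there are real rational maps $Y\dashrightarrow\mathbb A^m\dashrightarrow Y$ whose composition is defined and is the identity. Rational and stably rational varieties have this property.

**Definition 1.3.** A *rational log model* of $U$ consists of a birational morphism $\pi:X'\to X$ from a nonsingular projective real variety, a reduced real divisor $D\subset X'$, and a union $U'$ of connected components of $(X'\setminus D)(\mathbb R)$. We require that $\pi:U'\to U$ be a diffeomorphism, and that at every point $p$ of the closure of $U'$:

1. the components of $D$ through $p$ are nonsingular and meet transversally;
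2. for every set of these components, the irreducible component through $p$ of their intersection is retract rational. The empty intersection is $X'$.

The model is not required to be a positive geometry. Our main theorem reads as follows.

**Theorem 1.4.** *Suppose that $U$ has a rational log model. Then $U$ has a rational parametrization if and only if it is a cell. If $U=X_{>0}$ for a positive geometry and the parametrization $\Phi$ preserves orientation, then*
$$\Omega(X,X_{\ge0})=\Phi_*\Omega_d=\sum_{t\,:\,\Phi(t)=x}\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_d}{t_d}.$$

The sum runs over all complex solutions. The orientation can always be corrected by $t_1\mapsto1/t_1$. The simplex may be replaced by the positive part of $\overline M_{0,d+3}$ with its Parke–Taylor form, since the two are birationally isomorphic.

Some rationality hypothesis is needed: a parametrization forces all strata through a simple corner to be unirational (Proposition 5.3). Our main application is to a family with singular boundary.

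**Theorem 1.5.** *For all $k\ge1$, $n\ge k+2$ and every totally positive $Z$, the interior of the amplituhedron $\mathcal A_{n,k,2}(Z)$ has a rational parametrization.*

We deduce Theorem 1.4 from a stronger statement, Theorem 4.2, which turns a triangulation by rational simplices into a single parametrization. It has two further consequences.

**Corollary 1.6.** *The interior of every piecewise linear $d$-ball in $\mathbb R^d$ has a rational parametrization.*

No convexity or shellability is assumed, and the vertices may have arbitrary real coordinates.

In [BEPV, Question 1.2] it is asked when a positive geometry is birational, by a map that is a diffeomorphism on interiors, to a nonsingular one with simple normal crossing boundary. A union of three triangles is offered there as a negative example. Once maps of higher degree are allowed, that example and many others can be resolved.

**Corollary 1.7.** *Let $(X,X_{\ge0})$ be a positive geometry such that every component of $X_{>0}$ is a cell. Suppose that $X_{>0}$ has a rational log model, or more generally a rational triangulation (Definition 2.1). Then there are a positive geometry $(\mathbb P^d,Q)$ with simple normal crossing boundary and a rational map $\mathbb P^d\dashrightarrow X$, defined on $Q$, that maps $\operatorname{int}Q$ diffeomorphically onto $X_{>0}$.*

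### Related works

The Newton polytope map of [ABL, §7.3] parametrizes convex polytopes whose vertices have the oriented matroid of a lattice configuration; see also [La]. The scattering equations give a morphism from $(\overline M_{0,n})_{\ge0}$ to an associahedron [ABHY]. Planar positive geometries are studied in [K+]. Brown–Dupont [BD] describe canonical forms through mixed Hodge theory, and we use their viewpoint to check the pushforward formula. The new content of Theorem 1.4 is the existence of $\Phi$. For the $m=2$ amplituhedron as a positive geometry, see [KPS].

Our approximations rest on Banecki's sprays [Ba1, Ba2]. Section 2.1 adapts arguments of [Ba1] and of Bilski–Kucharz [BK], who approximate maps simplex by simplex into a single target. Approximation of diffeomorphisms of manifolds with corners by Nash maps, which are algebraic but not rational, is treated in [BFR]. Iterated oriented blow-ups of stratified manifolds appear in [Ga].

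### Organization

Section 2 constructs rational triangulations. Section 3 blows up a triangulated boundary, identifies the result with a polytope, and shows that the blow-down map is stable. Section 4 proves Theorem 1.4 and the corollaries. Section 5 treats the amplituhedron, the obstruction, and open questions.

## 2. Rational triangulations

Throughout, *smooth* means $C^\infty$, and convergence of maps means convergence of all derivatives on each cell. Assertions about a sequence indexed by $\nu$ are made for large $\nu$.

A map on a polytope is *regular* if it is the restriction of a real rational map on the affine span that is defined at every point of the polytope. A map from a polytopal complex to a manifold is a *smooth embedding* if it is injective, is smooth on each closed cell, and has injective differential on the tangent cone at each point [Mu1, §8].

**Definition 2.1.** A *rational triangulation* of $U$ consists of

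- a birational morphism $\pi:X'\to X$, with $X'$ nonsingular, projective and retract rational;
- a manifold $N$ without boundary and a local diffeomorphism $e:N\to X'(\mathbb R)$;
- a finite combinatorial $d$-manifold $K$ with boundary $L$, and a smooth embedding $\varphi:|K|\to N$.

We require that $e\varphi$ be regular on each simplex and that $\pi e$ map $\varphi(|K|\setminus|L|)$ diffeomorphically onto $U$.

The manifold $N$ allows $U$ to touch itself along its boundary. This section proves the following, with no assumption on the topology of $U$.

**Theorem 2.2.** *If $U$ has a rational log model, then it has a rational triangulation.*

### 2.1. Approximation with prescribed boundary values

**Theorem 2.3** ([Ba1, Theorem 2.6] and [Ba2]). *Let $Y$ be a nonsingular quasi-projective retract rational real variety. For some $m$ there are real rational maps $s:Y\times\mathbb A^m\dashrightarrow Y$ and $\lambda:Y\times Y\dashrightarrow\mathbb A^m$, defined along $Y(\mathbb R)\times\{0\}$ and the real diagonal respectively, such that $\lambda(y,y)=0$ and $s(y,\lambda(y,z))=z$ near the real diagonal.*

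In particular $s(y,0)=y$. We use $s$ and $\lambda$ to reduce to the following linear problem.

**Lemma 2.4.** *Let $Q$ be a simple polytope, and let $v_\nu:\partial Q\to\mathbb R$ be regular on each facet and converge to $0$. Then the $v_\nu$ have regular extensions to $Q$ that converge to $0$.*

*Proof.* Near $q\in Q$, choose affine coordinates in which $Q=\{x_1,\dots,x_c\ge0\}$ and $q=0$. Let $p_I$ set the coordinates indexed by $I$ to zero. For a function $v$ on $\partial Q$, the function
$$E_qv=\sum_{\emptyset\ne I\subset[c]}(-1)^{|I|-1}\,v\circ p_I$$
extends $v$ on a neighborhood of $q$ that does not depend on $v$. A fixed partition of unity therefore gives smooth extensions $w_\nu$ of $v_\nu$ with $w_\nu\to0$.

Each $E_qv_\nu$ is also a rational function $a_q/b_q$ with $b_q(q)\neq0$. It agrees with $v_\nu$, as a rational function, on each facet through $q$. Multiply $a_q$ and $b_q$ by the equations of the other facets. Then $a_q=b_qv_\nu$ on all of $\partial Q$. Choose finitely many $q$ so that the $b_q$ have no common zero on $Q$. Then $r_\nu=\sum a_qb_q/\sum b_q^2$ is a regular extension of $v_\nu$.

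Let $\ell$ be the product of the facet equations. The function $(w_\nu-r_\nu)/\ell$ is smooth on $Q$. Choose a polynomial $h_\nu$ within $1/\nu$ of it in the $C^\nu$ norm. The extensions $r_\nu+\ell h_\nu$ converge to $0$. ∎

**Proposition 2.5.** *Let $Q$ be a simple polytope, let $Y$ be as in Theorem 2.3, and let $f:Q\to Y(\mathbb R)$ be smooth. Suppose that $h_\nu:\partial Q\to Y(\mathbb R)$ are regular on each facet and converge to $f|_{\partial Q}$. Then the $h_\nu$ extend to regular maps $Q\to Y(\mathbb R)$ that converge to $f$.*

*Proof.* We first ignore the boundary values. Fix $x_0\in Q$ and put $f^t(x)=f((1-t)x_0+tx)$. If $|t-t'|$ is smaller than a fixed constant, then
$$f^{t'}=s\big(f^t,\lambda(f^t,f^{t'})\big).$$
The second argument is a limit of polynomial maps. So if $f^t$ is a limit of regular maps, then so is $f^{t'}$. Starting from the constant map $f^0$, we obtain regular maps $g_\nu\to f$.

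The maps $\lambda(g_\nu,h_\nu)$ on $\partial Q$ converge to $0$. Extend them by Lemma 2.4 to regular maps $V_\nu\to0$. The required extensions are $s(g_\nu,V_\nu)$. ∎

**Corollary 2.6.** *Let $\mathcal C$ be a finite complex of simple polytopes, $T$ a real quasi-projective variety, and $f:|\mathcal C|\to T(\mathbb R)$ a map that is smooth on cells. For each cell $\sigma$, let $Y_\sigma\subset T$ be a closed retract rational subvariety containing $f(\sigma)$ in its nonsingular locus. Assume $Y_\rho\subset Y_\sigma$ whenever $\rho\subset\sigma$. Then $f$ is a limit of maps that are regular on each cell and send each $\sigma$ into $Y_\sigma$.*

*Proof.* Treat the cells in order of increasing dimension, applying Proposition 2.5 to the nonsingular locus of $Y_\sigma$. ∎

### 2.2. Triangulating a region

*Proof of Theorem 2.2.* Let $M$ be the set of pairs $(p,o)$, where $p\in\overline{U'}$ and $o$ is a local orthant of $D$ at $p$ contained in $U'$. This is a compact manifold with corners. The projection $e:M\to X'(\mathbb R)$ is an immersion that identifies the interior of $M$ with $U'$.

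The boundary hypersurfaces through a point of $M$ lie over distinct components of $D$. So each closed connected face $F$ is an embedded manifold with corners. It maps into the nonsingular locus of a retract rational stratum $Y_F$ of the same dimension.

Enlarge $M$ slightly to a manifold $N$ without boundary, and extend $e$ to a local diffeomorphism. Near $F$, the set $e^{-1}(Y_F)$ is a submanifold $F^+$ of dimension $\dim F$.

Choose a smooth triangulation $\varphi:|K|\to M$ in which each face $F$ corresponds to a subcomplex $K_F$. To obtain one, reflect $M$ in its facets to form a closed manifold with a $(\mathbb Z/2)^r$-action, take an equivariant smooth triangulation [Il], and subdivide barycentrically.

Apply Corollary 2.6 to $e\varphi$, assigning to each simplex the stratum of the smallest face containing it. The approximations lift through $e$ to maps $\varphi_\nu\to\varphi$ with $\varphi_\nu(|K_F|)\subset F^+$. They are smooth embeddings, since this is an open condition [Mu1, Theorem 8.8].

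It remains to show that $\varphi_\nu(|K_F|)=F$. By induction on dimension, $\varphi_\nu(\partial|K_F|)=\partial F$. The connected set $\varphi_\nu(\operatorname{int}|K_F|)$ is then contained in $F^+\setminus\partial F$. It is open there by invariance of domain and closed by compactness, so it is a component. It meets the component $\operatorname{int}F$, and hence equals it. The case $F=M$ proves the theorem. ∎

## 3. Blowing up a triangulated boundary

Let $K$ be a combinatorial $d$-ball with boundary $L$, and let $\varphi:|K|\to N$ be a smooth embedding into a $d$-manifold without boundary. For each simplex $\sigma\in L$, fix a submanifold $S_\sigma\subset N$ without boundary, of dimension $\dim\sigma$, that contains $\varphi(\sigma)$.

Assume that the barycentric subdivision $\operatorname{sd}L$ is dual to a simple polytope $P$. The facets $P_\sigma$ of $P$ are then indexed by the simplices of $L$. Our aim is the following.

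**Theorem 3.1.** *There is a smooth map $\beta:P\to N$ with these properties.*

*(a) It maps $\operatorname{int}P$ diffeomorphically onto $\varphi(|K|\setminus|L|)$, and maps $P_\sigma$ into $\varphi(\sigma)$.*

*(b) If smooth maps $g_\nu:P\to N$ converge to $\beta$ and satisfy $g_\nu(P_\sigma)\subset S_\sigma$ for all $\sigma$, then $g_\nu=\beta\circ\alpha_\nu$ for diffeomorphisms $\alpha_\nu$ of $P$.*

The Jacobian of $\beta$ vanishes on much of $\partial P$, so an arbitrary small perturbation may create folds. Part (b) says that the boundary conditions prevent this.

### 3.1. The blow-up and its model

A submanifold $Z$ of a manifold with corners is *neat* if it has the local form
$$\mathbb R^c_{\ge0}\times\mathbb R^a\times\{0\}\subset\mathbb R^c_{\ge0}\times\mathbb R^a\times\mathbb R^b.$$
The *oriented blow-up* along $Z$ replaces the last factor by $\mathbb R_{\ge0}\times S^{b-1}$, using polar coordinates.

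We first blow up $K$ abstractly. Regard it as a subcomplex of the simplex $\Delta$ on its vertex set. Put $\Delta_{-1}=\Delta$, and obtain $\Delta_j$ from $\Delta_{j-1}$ by blowing up the strict transforms of the $j$-simplices of $L$.

Thus $\Delta_j$ is a wondertope [BEPV] for a family of coordinate subspaces. It is the nonnegative part of a nonsingular projective toric variety. The algebraic moment map is a semialgebraic diffeomorphism from $\Delta_j$ to the simple polytope obtained by truncating these faces of $\Delta$, and we identify the two.

Let $x_\rho$ be a defining function of the facet created by $\rho\in L$. If $\tau\in K$ has not yet been blown up, its strict transform $\tau_j$ is a face of $\Delta_j$. These faces generate a polytopal complex $K_j$. For a $j$-simplex $\sigma\in L$, all proper faces of $\sigma$ are already blown up in $\Delta_{j-1}$. Hence:

- **(T1)** The facets of $\sigma_{j-1}$ are cut out by the $x_\rho$ with $\rho\subsetneq\sigma$. The other $x_\rho$ are positive on it.
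- **(T2)** A strict transform $\tau_{j-1}$ meets $\sigma_{j-1}$ only if $\tau\supset\sigma$.

**Proposition 3.2.** *Put $N_{-1}=N$ and $\varphi_{-1}=\varphi$. For $0\le j\le d-1$ the following hold.*

1. *The sets $Z_\sigma=\varphi_{j-1}(\sigma_{j-1})$, for the $j$-simplices $\sigma\in L$, are disjoint compact neat submanifolds of $N_{j-1}$. Let $N_j$ be the oriented blow-up along them, with new boundary defining functions $t_\sigma$.*
2. *The map $\varphi_{j-1}$ lifts to a smooth embedding $\varphi_j:|K_j|\to N_j$. On each cell, $t_\rho\circ\varphi_j$ is a positive smooth multiple of $x_\rho$ whenever $\dim\rho\le j$.*

*Proof.* We induct on $j$. By (T1) and the inductive hypothesis, the boundary coordinates of $N_{j-1}$ restrict to exactly the boundary coordinates of $Z_\sigma$. So $Z_\sigma$ is neat. Disjointness follows from (T2).

By (T2), toric coordinates $(z,y)$ identify $|K_{j-1}|$, near a point of $\sigma_{j-1}$, with the product of $\sigma_{j-1}$ and the cone over $\operatorname{lk}(\sigma,K)$. The blow-up is given by $y=xw$, where $x\ge0$ defines the new facet and $w$ lies in the link.

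Choose coordinates $(z',f)$ on $N_{j-1}$ with $Z_\sigma=\{f=0\}$. On each cell,
$$f\circ\varphi_{j-1}(z,xw)=x\,h(z,x,w)$$
with $h$ smooth, and $h(z,0,w)$ is the normal derivative in the direction $w$.

This normal derivative is injective on the cone over the link. Indeed, suppose it agrees on $y$ and $y'$. The tangent cone of $\sigma_{j-1}$ spans its tangent space, so $d\varphi_{j-1}(\xi,y)=d\varphi_{j-1}(\xi',y')$ for some $\xi,\xi'$ in that cone. Thus $y=y'$.

It follows that $h\ne0$ near $x=0$, and that $w\mapsto h/|h|$ smoothly embeds the link in the normal sphere when $x=0$. The lift is
$$(z,x,w)\longmapsto\big(z'\circ\varphi_{j-1}(z,xw),\ x|h|,\ h/|h|\big).$$
It is smooth on cells and injective along $x=0$. Its differential there is injective on tangent cones: the second entry determines $dx$, the first then determines $dz$, and the third determines $dw$. Away from $x=0$ nothing changes. The second entry also gives the assertion about $t_\sigma$. ∎

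The interior of $N_{d-1}$ is $N\setminus\varphi(|L|)$, and $\varphi(|K|\setminus|L|)$ is open and closed in it. Its closure
$$M=\varphi_{d-1}(|K_{d-1}|)$$
is therefore a compact component of $N_{d-1}$. Put $M_\sigma=M\cap\{t_\sigma=0\}$, and let $\beta:M\to N$ be the blow-down map.

### 3.2. The blow-up is a polytope

**Lemma 3.3.** *A compact PL manifold $B$ whose interior is a cell is a PL ball.*

*Proof.* We may assume $\dim B>0$. The polyhedron $B\cup\operatorname{cone}(\partial B)$ is a one-point compactification of $\operatorname{int}B$, so it is semialgebraically homeomorphic to a sphere. Semialgebraically homeomorphic compact polyhedra are PL homeomorphic [SY]. Hence $B$ is the complement of an open vertex star in a PL sphere, which is a PL ball. ∎

**Proposition 3.4.** *There is a diffeomorphism of manifolds with corners $M\cong P$ that takes $M_\sigma$ to $P_\sigma$.*

*Proof.* By (T2), the exceptional facets of $\Delta_{d-1}$ meet only if their indices form a chain $\sigma^0\subsetneq\dots\subsetneq\sigma^r$. In the toric coordinates above, the locus in $|K_{d-1}|$ where exactly these $x_\sigma$ vanish is semialgebraically homeomorphic to
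$$\operatorname{int}\sigma^0\times\prod_{i=1}^r\operatorname{int}(\sigma^i-\sigma^{i-1})\times\big(|\operatorname{lk}(\sigma^r,K)|\setminus|\operatorname{lk}(\sigma^r,L)|\big).$$
Here $\sigma^i-\sigma^{i-1}$ is the face of $\sigma^i$ opposite to $\sigma^{i-1}$. The last factor is the interior of a PL ball, so the product is a cell. For the empty chain the locus is the cell $|K|\setminus|L|$.

Thus the faces of $M$ are indexed by chains, and the nerve of its facets is $\operatorname{sd}L$. After simplicial subdivision, $\varphi_{d-1}$ smoothly triangulates each face. By Lemma 3.3 these triangulations are PL balls.

We now apply a theorem of Davis [Da, Theorem 4.2]. For compact contractible smooth manifolds with contractible faces, an isomorphism of nerves is induced by a diffeomorphism, provided that corresponding $4$-dimensional faces are diffeomorphic relative to their boundaries.

This proviso holds for $M$ and $P$. A smoothing of the PL $4$-ball is the standard ball, and every diffeomorphism of $S^3$ extends over that ball [Mu2, Ce]. ∎

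We identify $P$ with $M$. This proves Theorem 3.1(a).

### 3.3. Stability

Call a map $f$ to $\mathbb R^b$ a *neat system* at $q$ if $f(q)=0$ and the restriction of $f$ to the smallest face through $q$ is a submersion at $q$. Its zero set is then neat near $q$. We suppress pullbacks in the notation.

**Lemma 3.5.** *Let $q\in Z_\sigma$, and let $f$ be a submersion defining $S_\sigma$ near the image of $q$ in $N$. Then $f'=f/\prod_{\rho\subsetneq\sigma}t_\rho$ is smooth near $q$ and is a neat system defining $Z_\sigma$.*

*Proof.* Follow the images of $q$ through the successive blow-ups. Suppose that the current quotient $\tilde f$ is a neat system at the current image.

If this point lies on no center, the new functions $t_\rho$ are positive there and there is nothing to check. If it lies on $Z_\rho$, then $\rho\subsetneq\sigma$ by (T2), and $\tilde f$ vanishes on $Z_\rho$. Complete $\tilde f$ to a system of equations $(\tilde f,h)$ for $Z_\rho$.

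In polar coordinates, $(\tilde f,h)=t(\theta',\theta'')$, where $t$ is a positive multiple of $t_\rho$. The map $\theta'=\tilde f/t$ is a neat system at each of its zeros. The next image of $q$ is such a zero, because it is a limit of points over $\varphi(\operatorname{int}\sigma)$.

At the end, $\{f'=0\}$ is neat and contains the neat submanifold $Z_\sigma$, which has the same dimension. The two therefore agree near $q$. ∎

*Proof of Theorem 3.1(b).* Let $\beta^j:M\to N_j$ be the projection. We show inductively that $g_\nu$ lifts to maps $g^j_\nu\to\beta^j$ that send $M_\rho$ into $\{t_\rho=0\}$ whenever $\dim\rho\le j$.

Division by a coordinate is continuous on smooth functions that vanish on its zero set. So this statement implies
$$t_\rho\circ g_\nu^j=u_{\rho,\nu}\,t_\rho\quad\text{on }M,\qquad u_{\rho,\nu}\to1.\tag{1}$$

Suppose that $g^{j-1}_\nu$ is given. Near a point that $\beta^{j-1}$ sends outside the centers, the lift is immediate. Any other point lies on $M_\sigma$ for a $j$-simplex $\sigma$. Near it, take $f$ and $f'$ as in Lemma 3.5. By (1),
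$$f\circ g_\nu=\Big(\prod_{\rho\subsetneq\sigma}u_{\rho,\nu}t_\rho\Big)\,f'\circ g_\nu^{j-1}.$$
The left side vanishes on $M_\sigma$, and the product is nonzero on a dense subset of $M_\sigma$. Hence $f'\circ g^{j-1}_\nu=t_\sigma h_\nu$ with $h_\nu$ smooth.

The $h_\nu$ converge to $(f'\circ\beta^{j-1})/t_\sigma$, which is nowhere zero. The polar coordinates $(t_\sigma|h_\nu|,\,h_\nu/|h_\nu|)$ thus give smooth local lifts converging to $\beta^j$. These agree off $M_\sigma$, so they glue. Finitely many neighborhoods suffice by compactness, and the induction is complete.

The maps $\alpha_\nu=g^{d-1}_\nu:M\to M$ converge to the identity, so they are injective immersions. By (1) they are local diffeomorphisms of manifolds with corners. Their images are open and closed, so they are diffeomorphisms. ∎

## 4. From a triangulation to a single simplex

### 4.1. Pushing forward canonical forms

For completeness, we verify the pushforward formula for the recursive definition, using the duality viewpoint of [BD].

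**Proposition 4.1.** *Let $(X,X_{\ge0})$ be a positive geometry, and let $\Phi$ be an orientation-preserving rational parametrization of $X_{>0}$. Then $\Phi_*\Omega_d=\Omega(X,X_{\ge0})$.*

*Proof.* Call a rational top form *logarithmic* if it has logarithmic poles on some normal crossing model. Such forms are preserved by traces and residues.

Let $c$ be a semialgebraic $d$-chain on a $d$-dimensional complex variety. Say that a logarithmic form $\omega$ is *dual* to $c$ if, on all sufficiently small nonsingular Zariski open sets $V$,
$$\int_\gamma\omega=\kappa_d\,(\gamma\cdot c)\qquad\text{for every }\gamma\in H_d(V(\mathbb C)).$$
Here $c$ is viewed as a locally finite cycle on $V$. The constant $\kappa_d=\pm(2\pi i)^d$ is chosen so that $\Omega_d$ is dual to $\mathbb R^d_{>0}$. Duality has three properties.

(i) A form dual to $0$ vanishes, because logarithmic forms inject into $H^d(V(\mathbb C),\mathbb C)$ [De, §3.2].

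(ii) Duality is preserved by pushforward along a dominant generically finite map. Indeed, after shrinking, the map is a finite covering, and we apply the defining identity to the full preimage of $\gamma$.

(iii) If $\omega$ is dual to $c$ and $C$ is a prime divisor on a normal variety, then $\operatorname{Res}_C\omega$ is dual to the part of $\partial c$ in $C$. To see this, apply the identity to the Leray tube over a cycle in a small open subset of $C$. The resulting sign depends only on $d$, and it is correct for the simplex.

By (ii), $\Phi_*\Omega_d$ is dual to $X_{>0}$. We claim that any form $\omega$ dual to $X_{>0}$ is canonical. This is clear for $d=0$.

For $d>0$, the part of $\partial X_{>0}$ in $C$ is $C_{>0}$ if $C$ is a boundary component, and is zero otherwise. By (iii) and induction, $\omega$ has the required residues. By (i) and (iii), it has no other poles. The claim follows from the uniqueness in Definition 1.1. ∎

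### 4.2. Proof of the main theorem

**Theorem 4.2.** *Let $U$ be a cell with a rational triangulation. Then there are a simple lattice polytope $P$ and a regular map $P\to X(\mathbb R)$ that maps $\operatorname{int}P$ diffeomorphically onto $U$. In particular, $U$ has a rational parametrization.*

*Proof.* The homeomorphism $|K|\setminus|L|\to U$ is semialgebraic, so $K$ is a ball by Lemma 3.3.

By Adiprasito–Izmestiev [AI, Theorem 1], some iterated barycentric subdivision of any PL sphere is the boundary complex of a polytope. Further barycentric subdivisions remain so. After subdividing $K$, we may therefore assume that $\operatorname{sd}L$ is dual to a simple polytope $P$. Perturbing its facets and rescaling makes $P$ a lattice polytope.

For $\sigma\in L$, let $\psi_\sigma$ be the rational map on the affine span of $\sigma$ that extends $e\varphi|_\sigma$. On a small neighborhood of $\sigma$, it lifts to an embedding $\tilde\psi_\sigma$ into $N$ extending $\varphi|_\sigma$. Let $S_\sigma$ be its image, and let $\beta:P\to N$ be given by Theorem 3.1.

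Consider $b=\varphi^{-1}\beta:\partial P\to|L|$. It sends the face indexed by a chain $\sigma^0\subsetneq\dots\subsetneq\sigma^r$ smoothly into $\sigma^0$. Apply Corollary 2.6, assigning to this face the affine span of $\sigma^0$. We obtain maps $b_\nu\to b$ that are regular on faces and send $P_\sigma$ into the affine span of $\sigma$.

Define $h_\nu=\psi_\sigma\circ b_\nu$ on $P_\sigma$. These definitions agree on overlaps, because $\psi_\sigma$ restricts to $\psi_\rho$ for $\rho\subset\sigma$. The $h_\nu$ are regular on facets and converge to $e\beta|_{\partial P}$. By Proposition 2.5 they extend to regular maps $G_\nu:P\to X'(\mathbb R)$ converging to $e\beta$.

Lift $G_\nu$ through $e$ to $g_\nu\to\beta$. Lifts close to $\beta$ are unique, so $g_\nu=\tilde\psi_\sigma\circ b_\nu$ on $P_\sigma$. In particular $g_\nu(P_\sigma)\subset S_\sigma$. By Theorem 3.1, the regular map $\pi G_\nu$ sends $\operatorname{int}P$ diffeomorphically onto $U$.

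Finally, compose with the algebraic moment map
$$\mathbb R^d_{>0}\to\operatorname{int}P,\qquad t\mapsto\frac{\sum_a t^a\,a}{\sum_a t^a},$$
where $a$ runs over the vertices of $P$. This map is a rational diffeomorphism. ∎

*Proof of Theorem 1.4.* A rational parametrization is a semialgebraic homeomorphism, so its image is a cell. The converse follows from Theorems 2.2 and 4.2. The formula is Proposition 4.1. ∎

*Proof of Corollary 1.6.* A linear triangulation of the ball is a rational triangulation, with $X'=\mathbb P^d$ and $N=\mathbb R^d$. Apply Theorem 4.2. ∎

*Proof of Corollary 1.7.* The proof of Theorem 4.2 associates a simple polytope to each component of $X_{>0}$, and its construction of $\pi G_\nu$ works for any realization of that polytope. Place small copies of these polytopes at general points of $\mathbb R^d$, so that no facet hyperplane of one meets another. Perturb the hyperplanes into general position. The union $Q$ is a positive geometry with simple normal crossing boundary. Its canonical form is the sum of those of the polytopes.

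The proof of Lemma 2.4 applies to $Q$ without change. In Proposition 2.5, the initial map $f^0$ is now only locally constant, so we must check that it is a limit of regular maps. Write $r\circ i=\mathrm{id}$ with $i:X'\dashrightarrow\mathbb A^m$, and choose the base points so that $i$ and $r$ are defined at the relevant values. Then approximate $i\circ f^0$ by polynomials and compose with $r$.

The proof of Theorem 4.2 now gives a single regular map on $Q$. ∎

## 5. Examples and questions

### 5.1. The $m=2$ amplituhedron

Let $W\subset\mathbb R^n$ be the $(k+2)$-dimensional totally positive subspace spanned by $Z$. Following [KW, §3], we identify the amplituhedron with
$$\mathcal A=\{C^\perp\cap W: C\in\operatorname{Gr}_{\ge0}(k,n)\}\subset\operatorname{Gr}(2,W).$$

Extend each $w\in\mathbb R^n$ to a sequence by $w_{i+n}=(-1)^{k+1}w_i$. A *filling* of $w$ is a choice of signs for its zero entries. Otherwise, zeros are ignored when counting sign changes. We use the Gantmacher–Krein theorem (see [KW, §3]):

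**(GK)** Every filling of a nonzero $w\in W$ has at most $k+1$ sign changes. Every nonzero vector of $W^\perp$ has at least $k+2$ sign changes.

By parity, the first bound also holds over a full period of the extended sequence.

For a plane with basis $(u,v)$, put $\lambda_i=(u_i,v_i)$ and $p_i=\det(\lambda_i,\lambda_{i+1})$. Let $U$ be the set of planes having a basis for which all $p_i>0$ and the sequence $(\det(\lambda_1,\lambda_j))_{j=2}^n$ has $k$ sign changes. Equivalently, the angles from $\lambda_i$ to $\lambda_{i+1}$ lie in $(0,\pi)$ and sum to $(k+1)\pi$ over a period. Thus $U$ is a union of components of the complement of the divisors $p_i=0$.

By [PSW, Theorem 5.1], $\mathcal A=\overline U$. The vectors $\lambda_i,\lambda_{i+1},\lambda_{i+2}$ vary independently, so $p_ip_{i+1}$ takes negative values near every real zero of $p_i$. Hence $U=\operatorname{int}\mathcal A$. Theorem 1.5 follows from Theorem 1.4 and the next two lemmas.

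**Lemma 5.1.** *The set $U$ is a cell.*

*Proof.* Normalize the basis by $\lambda_1=(0,-1)$ and $\lambda_2=(1,0)$. Then $U$ projects to
$$S=\{u\in W: u_1=0,\ u_2=1,\ u\text{ has }k\text{ sign changes}\}.$$
Its fibers are the open convex polyhedra $\{v:p_i>0\text{ for all }i\}$ in an affine $k$-space.

*The fibers are nonempty.* Take $C_0\in\operatorname{Gr}_{>0}(k,n)$. Any $k+1$ positions support an alternating vector of $C_0^\perp$. Every nonzero entry of $u\in S$ lies in an alternating subsequence of length $k+1$. Adding the corresponding vectors gives an element of $C_0^\perp$ with the signs of $u$. Rescaling coordinates gives $C\in\operatorname{Gr}_{>0}(k,n)$ with $u\in C^\perp$.

For the plane $C^\perp\cap W$, up to a common factor, $p_i$ is the positive sum of products of Plücker coordinates $\sum_J\Delta_J(C)\Delta_{J\sqcup\{i,i+1\}}(W)$. So this plane lies in the fiber over $u$.

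The fiberwise gradient of $|v|^2/2-\sum_i\log p_i$ now gives a semialgebraic homeomorphism $U\cong S\times\mathbb R^k$.

*The base is a cell.* Interpolate $u_2,\dots,u_n$ piecewise linearly on $[2,n]$. Since $u_1=0$, (GK) allows at most $k$ sign changes in any filling of these entries. So the zeros of the interpolant of $u\in S$ form a point of
$$T=\{2<t_1<\dots<t_k<n:\ \text{each interval }(t_a,t_{a+1})\text{ contains an integer}\}.$$

Conversely, given $t\in T$, some nonzero $u\in W$ with $u_1=0$ has an interpolant vanishing at all $t_a$. An isolated nonintegral zero contributes one sign change. A run of $r$ zero entries can be filled to contribute at least $r$, and contains at most $\max(1,r-1)$ of the $t_a$.

The bound $k$ therefore forces the zeros to be exactly the $t_a$, with a sign change at each. In particular $u_2\ne0$ for every such $u$, so there is exactly one with $u_2=1$. The continuous semialgebraic map $S\to T$ is thus a bijection between open subsets of $\mathbb R^k$, hence a homeomorphism.

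Let $T_a$ be the set of $(t_1,\dots,t_a)$ satisfying the same conditions with upper bound $t_a<n-k+a$. Then $T_1$ is an interval and $T_k=T$. The fibers of $T_{a+1}\to T_a$ are intervals containing the fixed point $n-k+a+\frac12$.

Translate this point to $0$. Let $\delta(b,y)$ be the distance from the segment $\{b\}\times[0,y]$ to the complement of the open set $T_{a+1}$. Then $(b,y)\mapsto(b,y/\delta(b,y))$ is a semialgebraic homeomorphism $T_{a+1}\cong T_a\times\mathbb R$. So $T$ is a cell. ∎

**Lemma 5.2.** *The set $U$ has a rational log model.*

*Proof.* Any $k+2$ coordinates are independent on $W$, so the codimension two loci $\{\lambda_i=0\}$ are nonsingular and transversal. Let $X'$ be the blow-up along all of them. A point of $X'$ records a line $\theta_i\ni\lambda_i$ for each $i$. Let $D$ be the union of the divisors $\{\lambda_i=0\}$ and $\{\theta_i=\theta_{i+1}\}$, and let $U'$ be the preimage of $U$.

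Fix $q\in\overline{U'}$. Choose a basis $(u,v)$ at $q$ in which every $\theta_i$ has a finite slope $s_i$. The frame bundle over $X'$ is locally given by the equations $v_i=s_iu_i$. Put
$$I=\{i:u_i=0\},\qquad J=\{j:s_j=s_{j+1}\}.$$
We claim that, at this $u$, the following linear forms in $(v,s)\in W\times\mathbb R^n$ are independent:
$$v_i-s_iu_i\quad(1\le i\le n),\qquad s_j-s_{j+1}\quad(j\in J).\tag{2}$$

The claim implies the lemma. The $u_i$ with $i\in I$ are independent, since $|I|\le k$, so $D$ has simple normal crossings at $q$. Moreover, the frame bundle over each stratum through $q$ is birational to a vector bundle over a linear space of vectors $u$. So the strata are stably rational.

To prove the claim, approach $q$ from within $U'$. After passing to a subsequence and possibly negating $v$, the unit vectors $\lambda_i/|\lambda_i|$ converge to vectors $\epsilon_i\in\theta_i$ whose successive angles lie in $[0,\pi]$ and sum to $(k+1)\pi$. For a general linear function $a$ on $\mathbb R^2$, the sequence $a(\epsilon_i)$ has exactly $k+1$ sign changes per period.

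Call a maximal cyclic interval of equal slopes a *block*. There are at least two blocks.

*Every angle inside a block $B$ equals $\pi$.* Suppose that $r$ of these angles equal $\pi$; the rest are $0$. Let $a_0\neq0$ vanish on the line of $B$, and let $a$ be general and close to $a_0$. The signs of $a(\epsilon_i)$ fill the nonzero vector $(a_0(\lambda_i))\in W$, which vanishes on $B$.

These signs change $r+1$ times over the $|B|+1$ steps that touch $B$. If $r\le|B|-2$, another filling on $B$ gives two more changes, contradicting (GK). Hence $r=|B|-1$.

The signs of the first coordinates of the $\epsilon_i$ therefore give a filling of $u$ that alternates within each block. Let $z$ be the number of blocks on which $u$ vanishes identically. Starting from a block where it does not, reverse the filling on these $z$ blocks as needed to obtain a sign change on entering each. Then (GK) gives
$$|J|+z\le k+1.$$

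Now consider a linear relation among the forms (2), with coefficients $\gamma_i$ and $\delta_j$. Put $\delta_j=0$ for $j\notin J$. Then $\gamma\in W^\perp$ and $\gamma_iu_i=\delta_i-\delta_{i-1}$. Thus $\sum_{i\in B}\gamma_iu_i=0$ for every block $B$.

If $u|_B\ne0$, this prevents $\gamma|_B$ from being strictly alternating. Such a block contributes at most $|B|-1$ sign changes to $\gamma$, counting a possible change on entry. Every other block contributes at most $|B|$.

So $\gamma$ has at most $|J|+z\le k+1$ sign changes, and $\gamma=0$ by (GK). Then $\delta$ is constant. It vanishes between blocks, so $\delta=0$. ∎

### 5.2. An obstruction

**Proposition 5.3.** *Suppose that $U$ has a rational parametrization. Let $p$ be a nonsingular real point of $X$ with regular parameters $y_1,\dots,y_d$, such that $U=\{y_1>0,\dots,y_d>0\}$ near $p$. Then, for each $j$, the component through $p$ of $\{y_1=\dots=y_j=0\}$ is unirational over $\mathbb R$.*

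*Proof.* We use the correspondence between semialgebraic sets and sets of orderings, and the Baer–Krull theorem [BCR, Chapters 7 and 10]. The parametrization gives a finite extension $\mathbb R(X)\subset\mathbb R(t_1,\dots,t_d)$. Restriction is a bijection from the orderings with all $t_i>0$ to the orderings of $\mathbb R(X)$ lying in $U$.

The flag defined by the $y_i$ gives a valuation $v$ with value group $\mathbb Z^d$ and residue field $\mathbb R$. Exactly one ordering $\alpha$ compatible with $v$ lies in $U$. Let $\alpha'$ be its extension with all $t_i>0$, and let $w$ be the natural valuation of $\alpha'$. Then $w$ extends $v$, and its value group $\Gamma$ is free of rank $d$.

If the $w(t_i)$ were linearly dependent, a nonzero homomorphism $\Gamma\to\mathbb Z/2$ would vanish on them. Twisting $\alpha'$ by it would give a second ordering compatible with $w$ and with all $t_i>0$. This would also restrict to $\alpha$, a contradiction.

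So $w$ is a monomial valuation, and the residue fields of its coarsenings are purely transcendental over $\mathbb R$. They contain the function fields of the members of the flag. ∎

### 5.3. Questions

Theorem 1.4 and Proposition 5.3 leave a gap between retract rational and unirational strata.

**Question 5.4.** Does Theorem 1.4 hold if the strata are only unirational over $\mathbb R$?

We have not treated the $m=4$ amplituhedron, whose boundary is more complicated than the one resolved in Lemma 5.2.

**Question 5.5.** Does the interior of $\mathcal A_{n,k,4}(Z)$ have a rational log model, or at least a rational triangulation?
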